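\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\PS}{\mathcal{PS}}
\DeclareMathOperator{\supp}{supp}

\title{Pullback of pseudosmooth currents by regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuelsson Kalm has defined the pullback of a pseudosmooth current under an arbitrary holomorphic mapping into a Hermitian manifold. We show that this pullback is obtained by smoothing the current, pulling back the smooth forms, and passing to the limit. The smoothing does not depend on the mapping. This gives short proofs of his two main theorems. It also shows that the pullback is compatible with de~Rham cohomology without any assumption on the manifolds.
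\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The most naive way to pull back a current is to approximate it by smooth forms and pull back these. In general the result need not converge, and a limit may depend on the approximation. In this paper we show that, with a suitable approximation, the naive method produces the pullback of Samuelsson Kalm \cite{SK} together with its main properties.

Following \cite{SK}, a current $\mu$ on a complex manifold $Y$ is \emph{pseudosmooth}, written $\mu\in\PS(Y)$, if near each point it is a finite sum of currents $g_*\alpha$. Here $g\colon V\to Y$ is a holomorphic mapping from a connected complex manifold and $\alpha$ is a test form on $V$. Smooth forms and Lelong currents of analytic cycles are examples. Our first aim is a new proof of \cite[Theorem~1.1]{SK}, which we state in the following form.

\begin{theorem}\label{thm1}
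Let $Y$ be a complex Hermitian manifold. One can assign to each holomorphic mapping $f\colon X\to Y$ from a complex manifold a linear mapping $f^*\colon\PS(Y)\to\PS(X)$ that preserves bidegree, extends the pullback of smooth forms, and satisfies the following for all $\mu\in\PS(Y)$.
\begin{itemize}
\item[(a)] $f^*(\varphi\wedge\mu)=f^*\varphi\wedge f^*\mu$ for every smooth form $\varphi$ on $Y$.
\item[(b)] $f^*d\mu=df^*\mu$, $\ f^*\debar\mu=\debar f^*\mu$, and $f^*\partial\mu=\partial f^*\mu$.
\item[(c)] If $q\colon X'\to X$ is a holomorphic submersion, then $(f\circ q)^*\mu=q^*f^*\mu$, where $q^*$ is the ordinary pullback of currents under a submersion.
\item[(d)] $\mathrm{id}_Y^*\mu=\mu$.
\end{itemize}
\end{theorem}

Part (c) contains the last two assertions of \cite[Theorem~1.1]{SK}. Applied to the inclusion of an open set $U\subset X$ it gives $(f|_U)^*\mu=(f^*\mu)|_U$. If $f|_U=\iota\circ\tilde f$, where $\tilde f$ is a submersion onto a manifold $f(U)$ and $\iota$ is the inclusion, it gives $(f|_U)^*\mu=\tilde f^*\iota^*\mu$. By (c) and (d), $f^*$ is the ordinary pullback when $f$ itself is a submersion.

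The operator that we construct is equal to the one in \cite{SK}, see Proposition~\ref{same}. The second theorem concerns its action on de~Rham classes.

\begin{theorem}\label{thm2}
Let $f\colon X\to Y$ be a holomorphic mapping from a complex manifold to a complex Hermitian manifold. For every closed $\mu\in\PS(Y)$ we have
$$
[f^*\mu]_{\mathrm{dR}}=f^*[\mu]_{\mathrm{dR}}.
$$
The class of $f^*\mu$ is therefore the same for all Hermitian metrics on $Y$.
\end{theorem}

In \cite[Theorem~1.2]{SK} this is proved when $X$ and $Y$ are compact and the diagonal of $Y\times Y$ is defined by a global holomorphic section of a vector bundle. It is suggested there that the condition on the diagonal is unnecessary. Theorem~\ref{thm2} confirms this and removes compactness as well.

\smallskip

Let us recall the original construction, which is modeled on the Gysin mappings of \cite{Fulton} and \cite{AESWY}. Let $n=\dim Y$, let $\hat c_k$ be the Chern forms of $TY$, and let $\pi_1$ and $\pi_2$ denote the projections of a product onto its factors. Near a point of the graph of $f$, choose a holomorphic section $\Psi(x,y)$ of a Hermitian vector bundle that generates the ideal of the graph, and whose derivative in $y$ is isometric on $TY$ along the graph. Let $\chi$ be a smooth function on $[0,\infty)$ that is $0$ near $0$ and $1$ near $\infty$. With $\chi_\epsilon=\chi(|\Psi|^2/\epsilon)$ and $d^c=(\partial-\debar)/4\pi i$, put
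\begin{equation}\label{M}
\begin{aligned}
M_0^\Psi\wedge\pi_2^*\mu&=\lim_{\epsilon\to0}\,(1-\chi_\epsilon)\,\pi_2^*\mu,\\
M_k^\Psi\wedge\pi_2^*\mu&=\lim_{\epsilon\to0}\debar\chi_\epsilon\wedge\frac{\partial\log|\Psi|^2}{2\pi i}\wedge(dd^c\log|\Psi|^2)^{k-1}\wedge\pi_2^*\mu,\qquad k\geq1.
\end{aligned}
\end{equation}
The pullback of $\mu$ in \cite{SK} is then, locally in $X$, the current
\begin{equation}\label{old}
\sum_{k=0}^n f^*\hat c_{n-k}\wedge(\pi_1)_*\big(M_k^\Psi\wedge\pi_2^*\mu\big).
\end{equation}
The proofs in \cite{SK} use the calculus of pseudomeromorphic currents \cite{AW}, a generalized King formula \cite{AESWY}, and a gluing argument for the local currents \eqref{M}. The result on cohomology requires in addition a computation in the cohomology ring of the blowup of $X\times Y$ along the graph.

We use none of these. From a Thom form on $TY$ we build smoothing operators $R_\epsilon$ on $Y$ that commute with $d$, and we define
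\begin{equation}\label{new}
f^*\mu=\lim_{\epsilon\to0}f^*R_\epsilon\mu .
\end{equation}
This definition is global and linear from the start. One local calculation, Proposition~\ref{key}, shows that the limit exists and evaluates it. Both theorems then follow in a few lines. Apart from elementary properties of currents we rely on four classical results: Hironaka's principalization theorem, the Poincar\'e--Lelong formula, de~Rham's theorems, and the relation satisfied by Chern classes on a projective bundle. All four are also used in \cite{SK}.

For $Y=\C^n$ with the Euclidean metric, $R_\epsilon$ can be taken to be convolution with a radial bump function, see Example~\ref{flat}.

\smallskip

The ingredients of the proof have a long history. Smoothing operators that commute with $d$, and their use in defining intersection numbers, go back to de~Rham \cite{dR}. Regularization by kernels concentrated near the diagonal is used in complex geometry by Dinh and Sibony \cite{DS}. Limits of regularizations are used to define pullbacks or intersections of currents by Truong \cite{Truong} and, on real manifolds, in the preprints \cite{Wang}. The passage from a global angular form to a Thom form is classical, see Bott and Tu \cite{BT}. A substitute for the exponential mapping that is holomorphic along the fibers appears in Demailly's work on regularization \cite{Dem}.

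Closest to our local calculation is the work of Harvey and Lawson \cite{HL} on limits of rescaled Thom forms pulled back by a section. Holomorphic sections whose zero sets have excess dimension are treated by Cibotaru, Grandjean, and Lawson \cite{CGL} through deformation to the normal cone. For a global holomorphic section, Andersson \cite{A1,A2} has shown that sums like the one in \eqref{old} represent the top Chern class. Evaluating such currents on a principalization is the method of \cite{AESWY} and \cite{SK}, and the right-hand side of our formula \eqref{limit} occurs in essence in \cite[Section~3]{SK}. What we add is the observation that a single smoothing on $Y$ yields exactly the currents \eqref{old}, for all $f$ and all pseudosmooth $\mu$.

\smallskip

Section~\ref{prelim} states the classical results and introduces the angular form. The operators $R_\epsilon$ are constructed in Section~\ref{reg}. In Section~\ref{pullback} we prove Theorem~\ref{thm1} and show that \eqref{new} equals \eqref{old}. Section~\ref{cohom} contains the proof of Theorem~\ref{thm2}.

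\section{Preliminaries}\label{prelim}

\subsection{Currents and divisors}
Manifolds are second countable and of pure dimension, and limits of currents are weak limits. We assume that $n=\dim Y\geq1$, since otherwise all currents on $Y$ are smooth. The pullback of currents under a submersion is the transpose of fiber integration of test forms. It extends the pullback of smooth forms and is weakly continuous. Directly from the definition, $\PS(Y)$ is stable under $d$, under multiplication by smooth forms, and under taking components of a given bidegree.

We will use the following three results.

\smallskip
\noindent\emph{Principalization} (\cite{Hir}, see also \cite{BM}). Let $h\not\equiv0$ be a holomorphic mapping from a connected complex manifold to $\C^n$, and let $Z$ be a relatively compact open subset of that manifold. There is a proper modification $M\to Z$, with $M$ smooth, such that the pullback of $h$ is locally of the form $sh'$, where $s$ is a monomial in local coordinates and $h'$ is holomorphic and nowhere zero. The functions $s$ define a divisor $D=\sum_jm_jD_j$, a locally finite sum of connected smooth hypersurfaces. We denote its support by $|D|$.

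\smallskip
\noindent\emph{The Poincar\'e--Lelong formula.} For such a monomial $s$, the form $d^c\log|s|^2$ is locally integrable, and its exterior derivative as a current is $[D]=\sum_jm_j[D_j]$.

\smallskip
\noindent\emph{De~Rham's theorems} (\cite[Chapter~IV]{dR}). On an oriented manifold, compact or not, every closed current can be written $\varphi+dT$ with $\varphi$ a smooth closed form and $T$ a current. A current is exact if and only if it vanishes on all closed test forms. In particular, a weak limit of exact currents is exact.

\subsection{Chern forms and an angular form}
Let $p\colon E\to Y$ be the holomorphic tangent bundle of $Y$, let $E^\times$ be the complement of the zero section, and let $\Pb(E)$ be the bundle of lines in $E$. We use the same symbol for a form on $Y$ or $\Pb(E)$ and for its pullbacks under the natural projections. On $E^\times$ put
$$
\lambda=d^c\log|\xi|^2,\qquad \omega=d\lambda,\qquad \beta=\sum_{k=1}^n\hat c_{n-k}\wedge\omega^{k-1}.
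$$
The form $\omega$ comes from $\Pb(E)$, where it is the first Chern form of the dual of the tautological line bundle. Thus $\beta$ is a closed $(n-1,n-1)$-form on $\Pb(E)$. The standard relation for Chern classes, \cite[Section~20]{BT}, says that $\sum_{k=0}^n\hat c_{n-k}\wedge\omega^k$ is exact on $\Pb(E)$. We fix a smooth $(2n-1)$-form $\gamma$ on $\Pb(E)$ with $d\gamma=\hat c_n+\omega\wedge\beta$ and define the angular form
$$
\psi=\lambda\wedge\beta-\gamma
$$
on $E^\times$.

\begin{lemma}\label{angular}
We have $d\psi=-\hat c_n$, and $\psi$ has integral $1$ over every sphere centered at the origin in a fiber of $E$. If $M$ is a complex manifold, $w\colon M\to E^\times$ is smooth, and $s$ is a holomorphic function without zeros on $M$, then
\begin{equation}\label{scale}
(sw)^*\psi=d^c\log|s|^2\wedge w^*\beta+w^*\psi.
\end{equation}
\end{lemma}

\begin{proof}
First, $d\psi=\omega\wedge\beta-d\gamma=-\hat c_n$. The restriction of $\gamma$ to a fiber $\Pb(E_a)$ vanishes for degree reasons. Hence $\psi$ restricts to $\lambda\wedge\omega^{n-1}$ on $E_a\setminus\{0\}$. This form has integral $1$ over spheres, since $\lambda$ has integral $1$ over each Hopf circle and $\omega^{n-1}$ has integral $1$ over $\Pb(E_a)$.

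The multiplication $(t,\xi)\mapsto t\xi$ is holomorphic, so it pulls $\lambda$ back to $d^c\log|t|^2+\lambda$. Therefore $(sw)^*\lambda=d^c\log|s|^2+w^*\lambda$. Since $sw$ and $w$ induce the same mapping to $\Pb(E)$, we get \eqref{scale}.
\end{proof}

\section{The smoothing operators}\label{reg}

We first identify a neighborhood of the diagonal in $Y\times Y$ with a neighborhood of the zero section of $E$. The identification is holomorphic only in the second variable, and for this reason it exists on every $Y$.

\begin{lemma}\label{tube}
There are a smooth positive function $r$ on $Y$, an open neighborhood $W$ of the diagonal in $Y\times Y$, and a diffeomorphism
$$
\ell\colon W\to\Omega=\{\xi\in E:\ |\xi|<2r(p(\xi))\}
$$
such that $\ell(a,y)$ lies in $E_a$ and is holomorphic in $y$. If $B$ is a sufficiently small coordinate ball around a given point of $Y$, then $B\times B\subset W$ and, in the coordinates,
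\begin{equation}\label{A}
\ell(a,y)=A(a,y)(y-a),\qquad a,y\in B,
\end{equation}
where $A$ is a smooth invertible complex matrix with $A(a,a)=I$.
\end{lemma}

\begin{proof}
Take a locally finite family of charts $z_j\colon Y_j\to\C^n$ covering $Y$ and a subordinate partition of unity $\rho_j$. Put
$$
\ell(a,y)=\sum_j\rho_j(a)\,(d_az_j)^{-1}\big(z_j(y)-z_j(a)\big)\in E_a .
$$
This is defined and smooth outside the closed set $\bigcup_j\supp\rho_j\times(Y\setminus Y_j)$, which does not meet the diagonal. It is holomorphic in $y$, it vanishes at $y=a$, and its derivative in $y$ there is the identity. So $\ell$ maps the diagonal diffeomorphically onto the zero section and is a local diffeomorphism along the diagonal. As in the tubular neighborhood theorem, it is then a diffeomorphism from some $W$ onto $\Omega$ if $r$ is small enough. Finally, \eqref{A} holds with $A(a,y)=\int_0^1(\partial\ell/\partial y)(a,a+t(y-a))\,dt$, which is invertible if $B$ is small.
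\end{proof}

Choose a smooth function $\theta\colon E\to[0,1]$ that is $0$ near the zero section and $1$ where $|\xi|\geq r$, and let
\begin{equation}\label{thom}
\tau=\hat c_n+d(\theta\psi).
\end{equation}
This is a smooth closed $2n$-form on $E$. By Lemma~\ref{angular} it is supported in $\{|\xi|\leq r\}$, and by the same lemma and Stokes' theorem it has integral $1$ over each fiber. In other words, $\tau$ is a Thom form.

For $0<\epsilon<1$ let $K_\epsilon=(\ell/\epsilon)^*\tau$. Its support lies in $\ell^{-1}\{|\xi|\leq\epsilon r\}$, on which $\pi_1$ is proper. Hence $K_\epsilon$ extends by zero to a smooth closed form on $Y\times Y$, and for any current $T$ on $Y$ we can define
$$
R_\epsilon T=(\pi_1)_*\big(K_\epsilon\wedge\pi_2^*T\big).
$$

\begin{proposition}\label{smoothing}
For every current $T$ on $Y$, the form $R_\epsilon T$ is smooth and $dR_\epsilon T=R_\epsilon dT$. As $\epsilon\to0$ we have $R_\epsilon T\to T$, and the convergence is locally uniform if $T$ is smooth. If $T$ vanishes near a point, then $R_\epsilon T$ vanishes in a fixed neighborhood of that point for all small $\epsilon$.
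\end{proposition}

\begin{proof}
The first statement holds because $K_\epsilon$ is smooth, closed, and of even degree. The last one holds because its support shrinks to the diagonal.

For the convergence, define $e_\epsilon\colon\Omega\to Y$ by $e_\epsilon(\xi)=\pi_2(\ell^{-1}(\epsilon\xi))$. The orientation preserving change of variables $\xi=\ell/\epsilon$ gives
\begin{equation}\label{average}
R_\epsilon T=p_*(\tau\wedge e_\epsilon^*T).
\end{equation}
The mappings $e_\epsilon$, $|\epsilon|<1$, form a smooth family of submersions with $e_0=p$. The fiber integral under $e_\epsilon$ of a test form therefore depends smoothly on $\epsilon$, and so $e_\epsilon^*T\to p^*T$. If $T$ is smooth, this convergence is locally uniform. Since $p$ is proper on $\supp\tau$ and $p_*\tau=1$, it follows that $R_\epsilon T\to p_*(\tau\wedge p^*T)=T$ in the stated sense.
\end{proof}

\section{The pullback operation}\label{pullback}

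\subsection{Existence of the limit and basic properties}\label{setup}
Let $f\colon X\to Y$ be holomorphic, let $\mu\in\PS(Y)$, and let $x_0\in X$. Take a small ball $B$ around $f(x_0)$ as in Lemma~\ref{tube}. By the last part of Proposition~\ref{smoothing}, in studying $f^*R_\epsilon\mu$ near $x_0$ we may multiply $\mu$ by a cutoff function that has compact support in $B$ and equals $1$ near $f(x_0)$. Then $\mu$ is a finite sum of currents $g_*\alpha$ with $\supp\alpha\subset g^{-1}(B)$. Replacing $V$ by the finitely many components of $g^{-1}(B)$ that meet $\supp\alpha$, we can assume that $g(V)\subset B$.

Consider one such term, and let $U$ be a connected neighborhood of $x_0$ with $f(U)\subset B$. By definition, $R_\epsilon g_*\alpha$ is the fiber integral over $V$ of $(\mathrm{id}_Y\times g)^*K_\epsilon\wedge\alpha$. Hence, in $U$,
\begin{equation}\label{fiber}
f^*R_\epsilon g_*\alpha=\int_V(f\times g)^*K_\epsilon\wedge\alpha.
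\end{equation}
Using the coordinates in $B$, define $h\colon U\times V\to\C^n$ by $h(x,z)=g(z)-f(x)$. If $h\equiv0$, then $f\times g$ is constant and \eqref{fiber} vanishes for every $\alpha$. Such terms can be disregarded.

Otherwise, shrink $U$, and shrink $V$ around $\supp\alpha$, so that $h$ has a principalization
$$
(u,v)\colon M\to U\times V
$$
with divisor $D$. Notice that $u$ is proper on the support of $v^*\alpha$. Locally on $M$ we have $g\circ v-f\circ u=sh'$. We regard $h'$ as a nonzero tangent vector to $Y$ at the point $f\circ u$. The line that it spans does not depend on the choice of $s$, and so we obtain a holomorphic mapping $G\colon M\to\Pb(E)$.

\begin{proposition}\label{key}
In this situation we have, in $U$,
\begin{equation}\label{limit}
\lim_{\epsilon\to0}f^*R_\epsilon g_*\alpha=u_*\big([D]\wedge G^*\beta\wedge v^*\alpha\big).
\end{equation}
\end{proposition}

\begin{proof}
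Let $\sigma=\ell(f\circ u,g\circ v)\colon M\to E$. A modification is biholomorphic outside sets of measure zero, so \eqref{fiber} equals $u_*\big((\sigma/\epsilon)^*\tau\wedge v^*\alpha\big)$. It is thus enough to show, locally on $M$, that
$$
(\sigma/\epsilon)^*\tau\to[D]\wedge G^*\beta .
$$
By \eqref{A} we have $\sigma=sw$, where $w=A(f\circ u,g\circ v)h'$ is a smooth mapping into $E^\times$. Put $\theta_\epsilon=\theta(\sigma/\epsilon)$, which vanishes near $|D|$. From \eqref{thom}, and \eqref{scale} with $s/\epsilon$ in place of $s$, we get
$$
(\sigma/\epsilon)^*\tau=w^*\hat c_n+d\Big(\theta_\epsilon\,\big(d^c\log|s|^2\wedge w^*\beta+w^*\psi\big)\Big).
$$
The form multiplying $\theta_\epsilon$ is locally integrable and independent of $\epsilon$. Moreover, $0\leq\theta_\epsilon\leq1$ and $\theta_\epsilon\to1$ outside $|D|$. By dominated convergence, the Poincar\'e--Lelong formula, and the identities $d\beta=0$ and $d\psi=-\hat c_n$,
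$$
(\sigma/\epsilon)^*\tau\to w^*\hat c_n+[D]\wedge w^*\beta+w^*d\psi=[D]\wedge w^*\beta .
$$
On $|D|$ we have $f\circ u=g\circ v$, so $A=I$ and $w=h'$ there. Hence $w^*\beta$ and $G^*\beta$ have the same pullback to each $D_j$, that is, $[D]\wedge w^*\beta=[D]\wedge G^*\beta$.
\end{proof}

It follows that $f^*R_\epsilon\mu$ converges near each point of $X$, and hence on $X$.

\begin{definition}\label{def}
For $\mu\in\PS(Y)$ we put $f^*\mu=\lim_{\epsilon\to0}f^*R_\epsilon\mu$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The operator $f^*$ is clearly linear. By Proposition~\ref{smoothing} it extends the pullback of smooth forms, commutes with $d$, and satisfies (d). Since $q^*$ is weakly continuous, (c) follows by letting $\epsilon\to0$ in the identity $(f\circ q)^*R_\epsilon\mu=q^*f^*R_\epsilon\mu$ of smooth forms.

The remaining statements are local in $X$, and we read them off from \eqref{limit}. Its right-hand side is
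$$
\sum_jm_j\,(u|_{D_j})_*\big((G^*\beta\wedge v^*\alpha)|_{D_j}\big).
$$
After multiplication by a cutoff function in $U$, this is a finite sum of direct images of test forms. Thus $f^*\mu\in\PS(X)$.

Replacing $g_*\alpha$ by $\varphi\wedge g_*\alpha$ amounts to replacing $\alpha$ by $g^*\varphi\wedge\alpha$. Since $g\circ v=f\circ u$ on each $D_j$, we have $[D]\wedge v^*g^*\varphi=[D]\wedge u^*f^*\varphi$. The projection formula for $u$ now gives (a).

Finally, $[D]\wedge G^*\beta$ has bidegree $(n,n)$. If $\alpha$ has bidegree $(k,l)$ and $\nu=\dim V$, then both $g_*\alpha$ and \eqref{limit} have bidegree $(k+n-\nu,\,l+n-\nu)$. So $f^*$ preserves bidegree. As it commutes with $d$, it commutes with $\debar$ and $\partial$, which proves (b).
\end{proof}

\subsection{Comparison with the Gysin construction}
This subsection serves only to identify our operator with that of \cite{SK}. As a consequence, $f^*$ depends on the metric but not on the choices of $\gamma$, $\ell$, and $\theta$.

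\begin{proposition}\label{same}
For any $\Psi$ and $\chi$ as in the introduction, the limits \eqref{M} exist and the current \eqref{old} is equal to $f^*\mu$.
\end{proposition}

\begin{proof}
We localize as in Section~\ref{setup} and take $\mu=g_*\alpha$. If $h\equiv0$, then $\chi_\epsilon$ vanishes near the support of $\pi_2^*\mu$. The limits \eqref{M} then exist and are zero for $k\geq1$. Also $f^*\hat c_n=0$, since $f$ is constant on $U$. So \eqref{old} vanishes, as does $f^*\mu$.

Assume that $h\not\equiv0$. If $U$ and $B$ are small, then $\Psi(x,y)=C(x,y)(y-f(x))$ on $U\times B$, where $C$ is holomorphic and pointwise injective, and $C(x,f(x))$ is isometric on $T_{f(x)}Y$. The pullback of $\Psi$ to $M$ is locally $s\Psi'$, where $\Psi'=Ch'$ has no zeros. Let $\omega'=dd^c\log|\Psi'|^2$. On $|D|$, the norm of $\Psi'$ equals the length of the tangent vector $h'$. Hence $\omega'$ and $G^*\omega$ have the same pullback to each $D_j$.

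On $M$ we have $\chi_\epsilon\to1$ boundedly almost everywhere, so $M_0^\Psi\wedge\pi_2^*\mu=0$. Since $\chi_\epsilon$ is a function of $|s\Psi'|^2$,
$$
\debar\chi_\epsilon\wedge\frac{\partial\log|s\Psi'|^2}{2\pi i}
=d\chi_\epsilon\wedge d^c\log|s\Psi'|^2
=d\big(\chi_\epsilon\,d^c\log|s\Psi'|^2\big)-\chi_\epsilon\,\omega' .
$$
By dominated convergence and the Poincar\'e--Lelong formula, this tends to $([D]+\omega')-\omega'=[D]$. Outside $|D|$ we have $dd^c\log|s\Psi'|^2=\omega'$, and moreover $\pi_2^*\mu=(u,g\circ v)_*v^*\alpha$. Thus the limits \eqref{M} exist and
$$
(\pi_1)_*\big(M_k^\Psi\wedge\pi_2^*\mu\big)=u_*\big([D]\wedge G^*\omega^{k-1}\wedge v^*\alpha\big),\qquad k\geq1.
$$
Multiplying by $f^*\hat c_{n-k}$ and summing over $1\leq k\leq n$, we obtain the right-hand side of \eqref{limit}.
\end{proof}

\begin{example}\label{flat}
Let $Y=\C^n$ with the Euclidean metric. Then $\beta=\omega^{n-1}$ and $\omega^n=0$, so we can take $\gamma=0$, $\ell(a,y)=y-a$, and $\theta$ a function of $|\xi|$. The Thom form $\tau=d\theta\wedge\lambda\wedge\omega^{n-1}$ is a radial bump function of integral $1$ times the volume form in $\xi$. Since $e_\epsilon(a,\xi)=a+\epsilon\xi$, formula \eqref{average} shows that $R_\epsilon$ is ordinary convolution of the coefficients.

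Let $f$ be the blowup of the origin and $\mu$ the Dirac mass there. Then $V$ is a point, we can take $M=X$, and $D$ is the exceptional divisor. By \eqref{limit}, $f^*\mu$ is the Fubini--Study probability measure on $D\simeq\Pb^{n-1}$. For $n=2$ this is \cite[Example~5.3]{SK}. \qed
\end{example}

\section{Compatibility with cohomology}\label{cohom}

The operators $f^*R_\epsilon$ act on all currents. We can therefore apply them to a primitive that is not pseudosmooth.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\mu=\varphi+dT$, where $\varphi$ is a smooth closed form and $T$ is a current on $Y$. By Proposition~\ref{smoothing},
$$
f^*R_\epsilon\mu-f^*R_\epsilon\varphi=d\big(f^*R_\epsilon T\big).
$$
The left-hand side tends to $f^*\mu-f^*\varphi$. This current is thus a weak limit of exact currents, and so it is exact by de~Rham's theorem. Hence
$$
[f^*\mu]_{\mathrm{dR}}=[f^*\varphi]_{\mathrm{dR}}=f^*[\mu]_{\mathrm{dR}},
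$$
as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} M. Andersson, \emph{A generalized Poincar\'e--Lelong formula}, Math. Scand. \textbf{101} (2007), 195--218.

\bibitem{A2} M. Andersson, \emph{Poincar\'e--Lelong type formulas and Segre numbers}, arXiv:2312.01905.

\bibitem{AESWY} M. Andersson, D. Eriksson, H. Samuelsson Kalm, E. Wulcan, and A. Yger, \emph{Global representation of Segre numbers by Monge--Amp\`ere products}, Math. Ann. \textbf{380} (2021), 349--391.

\bibitem{AW} M. Andersson and E. Wulcan, \emph{Direct images of semi-meromorphic currents}, Ann. Inst. Fourier \textbf{68} (2018), no.~2.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

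\bibitem{CGL} D. Cibotaru, V. Grandjean, and H. B. Lawson, Jr., \emph{Double transgressions and Bott--Chern duality}, arXiv:2003.14326.

\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in: Contributions to complex analysis and analytic geometry, Aspects Math. E26, Vieweg, 1994, 105--126.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 959--971.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{A theory of characteristic currents associated with a singular connection}, Ast\'erisque \textbf{213} (1993).

\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

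\bibitem{dR} G. de Rham, \emph{Differentiable manifolds. Forms, currents, harmonic forms}, Grundlehren der mathematischen Wissenschaften 266, Springer, 1984.

\bibitem{SK} H. Samuelsson Kalm, \emph{A pullback operation on a class of currents}, Ann. Inst. Fourier \textbf{74} (2024), 1109--1151. Numbering as in arXiv:2004.08165.

\bibitem{Truong} T. T. Truong, \emph{Quasi-potentials and regularization of currents, and applications}, arXiv:1111.0278.

\bibitem{Wang} B. Wang, \emph{Real intersection theory (I), (II)}, arXiv:1808.01681 and arXiv:1801.01364.

\end{thebibliography}

\end{document}
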